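# Ex-post stability: sharp hardness, inapproximability, and tight exponential bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz, Biró, Csáji and Pourmiri proved that it is NP-complete to decide whether a random matching is a lottery over weakly stable matchings. We strengthen this theorem in three ways. First, hardness persists with a single two-tier priority common to all items, and we determine the exact thresholds for list lengths and denominators. Second, it is NP-hard to distinguish ex-post stable random matchings from those whose support shares at most $n^\varepsilon$ edges with every stable matching. Third, with no complexity assumption, the polytope of ex-post stable random matchings has worst-case extension complexity $2^{\Theta(n)}$. We also give a single-exponential algorithm, which improves the best known running time for maximum weakly stable matching.

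## 1. Introduction

### Definitions

A *market* $I$ is a bipartite graph $(N\cup O,E)$ of agents and items, in which each vertex $v$ has a weak order $\succsim_v$ on its neighbours. The agents' orders are *preferences* and the items' orders are *priorities*. Put $n=\max(|N|,|O|)$. The market is *complete* if $|N|=|O|$ and $E=N\times O$. An order is *dichotomous* if it has at most two indifference classes.

Being unmatched is worse than having any neighbour. An edge $io$ *blocks* a matching $M$ if $o\succ_i M(i)$ and $i\succ_o M(o)$. A matching is (weakly) *stable* if no edge blocks it. Let $P(I)\subseteq\mathbb R^E$ be the convex hull of the stable matchings.

A *random matching* is a rational vector $p\ge0$ on $E$ whose sum at each vertex is at most 1. It is *bistochastic* if all these sums equal 1. It is *ex-post stable* if $p\in P(I)$. A matching with positive weight in a decomposition of $p$ lies in $\operatorname{supp}p$ and covers every vertex at which $p$ sums to 1.

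The notation $O^*$ hides factors polynomial in the input size.

### Previous results

Without ties, $P(I)$ is described by $O(n^2)$ inequalities, and decompositions can be found in polynomial time [18, 20]. Kesten and Ünver [13] asked for a characterization of ex-post stability when ties are present.

The strongest answer I know of is that of Aziz, Biró, Csáji and Pourmiri [1]. They prove that testing ex-post stability is NP-complete in three settings:

- complete lists, strict preferences and dichotomous priorities;
- complete lists, dichotomous on both sides;
- lists of length at most 3, dichotomous on both sides.

They also prove that it is NP-complete to decide whether $\operatorname{supp}p$ contains a stable matching. Finally, they give an integer program with $O(n^4)$ variables that maximizes the probability of stability in a decomposition. The follow-up paper [2] studies efficiency subject to ex-post stability.

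For the related problem of finding a largest stable matching, Miyazaki and Tamaki [15] recently gave the first single-exponential algorithm, with running time $O^*(22.74^n)$.

### New results

**Theorem 1.** Testing ex-post stability is NP-complete in each of the following cases.

- **(a)** Lists have length at most 3 and ties have length at most 2. All priorities are restrictions of one dichotomous order. All preferences are restrictions of one order, which may be required to be strict or to be dichotomous.
- **(b)** The market is complete and all items have the same dichotomous priority. Preferences may be required to be strict or to be dichotomous.
- **(c)** The market is complete and priorities are dichotomous. All agents have the same preference, which may be required to be strict or to be dichotomous.
- **(d)** The conditions of (a) hold with strict preferences, and every agent's list has length 2.

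In (a)–(c), $p$ may be required to have exactly two nonzero entries, $1/3$ and $2/3$, in every row and column. In (d), its entries lie in $\{0,1/3,2/3\}$.

Parts (a) and (b) imply all three NP-completeness results for ex-post stability in [1]. Part (d) contrasts with the largest stable matching problem, which is polynomial when one side has lists of length at most 2 [9]. The restrictions are sharp in the following sense.

**Proposition 2.** Ex-post stability can be tested in polynomial time in each of these cases:

1. All entries of $p$ lie in $\{0,1/2,1\}$.
2. One side has lists of length at most 2, and $p$ is bistochastic.
3. Both sides have lists of length at most 2, or one side has lists of length at most 1.
4. The market is complete and each side has a common order.

Thus, if the two sides have list lengths bounded by $\alpha\le\beta$, the problem is NP-complete when $\alpha\ge2$ and $\beta\ge3$, and polynomial otherwise. For bistochastic $p$ it is NP-complete when $\alpha\ge3$, and polynomial otherwise.

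The next theorem gives an almost total gap in all three settings of [1].

**Theorem 3.** Fix $0<\varepsilon<1$. Given a market and a bistochastic $p$, it is NP-hard to distinguish between:

- **Yes:** $p$ is the average of three stable matchings.
- **No:** every stable matching has at most $n^\varepsilon$ edges in $\operatorname{supp}p$.

This holds with dichotomous priorities and with either strict or dichotomous preferences. It holds both for lists of length at most 3 and for complete markets.

In the No case, every ex-post stable $p'$ satisfies $\sum_e\min(p_e,p'_e)\le n^\varepsilon$. So the total variation distance between an agent's lotteries under $p$ and $p'$, averaged over agents, is at least $1-n^{\varepsilon-1}$. It is therefore NP-hard to implement an ex-post stable $p$ even very roughly. It is also NP-hard to tell whether the optimum of the integer program of [1] is 1 or 0.

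The *extension complexity* $\operatorname{xc}(P)$ is the least number of inequalities in a linear description of $P$ that may use auxiliary variables. The next result rules out a compact linear answer to the question of Kesten and Ünver, unconditionally.

**Theorem 4.** The maximum of $\operatorname{xc}(P(I))$ over markets with $n$ agents and $n$ items is $2^{\Theta(n)}$. The lower bound holds in each class of markets in Theorem 1(b) and (c).

Let $f(k)$ be the maximum number of stable matchings in a complete $k\times k$ market without ties. Let $\gamma$ be any constant with $f(k)=O(\gamma^k)$. Such a constant exists by [11]. Palmer and Pálvölgyi [17] give $\gamma=3.55$, and the recent preprint [12] allows $\gamma=3$.

**Theorem 5.** In time $O^*((1+\sqrt\gamma)^{2n})$ one can:

- find a maximum-weight stable matching, for arbitrary rational weights;
- test ex-post stability, and find a decomposition into stable matchings if one exists.

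Under the Exponential Time Hypothesis (ETH), ex-post stability cannot be tested in time $2^{o(n)}$ in any case of Theorem 1.

The running time is $O^*(8.32^n)$ with $\gamma=3.55$, the value behind the $O^*(22.74^n)$ bound of [15]. It is $O^*(7.47^n)$ with $\gamma=3$.

## 2. The construction

All our lower bounds use one construction. Common ("master") lists were studied for other stable matching problems in [10].

A *scheme* $D$ is a digraph whose nodes are labelled *compulsory* or *optional*, together with a family of disjoint *pairs* of optional nodes. Loops are allowed, but parallel arcs are not.

A *packing* is the arc set of a family of node-disjoint directed cycles that covers every compulsory node. It is *feasible* if it covers at most one node of each pair.

The market $I(D)$ is built as follows.

- Each node $x$ gives an agent $\ell_x$ and an item $r_x$. Each arc $x\to y$ gives an *arc edge* $\ell_xr_y$.
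- Each optional node $x$ also gives agents $a_x,a'_x$, items $t_x,s_x$, and the five edges of the path
$$r_x-a_x-t_x-a'_x-s_x-\ell_x .$$
- Each pair $\pi=\{x,y\}$ gives agents $b_x,b_y$, items $c_\pi,d_\pi$, and all four edges between them. It also gives two *probe edges* $b_xr_x$ and $b_yr_y$.

There are equally many agents and items. The $\ell$-agents are *low*, and all other agents are *high*. Every item prefers high agents to low agents and is otherwise indifferent.

All preferences are restrictions of one *admissible* order on the items. This means any weak order in which
$$\text{every $t$- or $c$-item}\ \succsim\ \text{every $r$-item}\ \succ\ \text{every $s$- or $d$-item}.$$
Both strict and dichotomous admissible orders exist.

**Lemma 6.** The perfect matchings of $I(D)$ correspond bijectively to the choices of a packing $F$ and one *winner* in each pair. Here $F$ consists of the arcs whose arc edges are used, and $x\in\pi$ wins if $b_x$ receives $c_\pi$. The matching is stable if and only if every paired node covered by $F$ is a winner.

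In particular, a packing arises from a stable perfect matching if and only if it is feasible.

*Proof.* The items $c_\pi,d_\pi$ have only the neighbours $b_x,b_y$. A perfect matching therefore matches these four vertices among themselves and uses no probe edge.

The four interior vertices of the path of an optional node $x$ have no other neighbours. So a perfect matching meets this path in one of the two sets
$$\mathrm{On}_x=\{a_xt_x,\ a'_xs_x\},\qquad \mathrm{Off}_x=\{a_xr_x,\ a'_xt_x,\ \ell_xs_x\}.$$
In the first case, and at every compulsory node, both $r_x$ and $\ell_x$ use arc edges. In the second case neither does. Hence $F$ is a packing. Conversely, a packing and a choice of winners determine a perfect matching in this way.

An edge that blocks a perfect matching must join a high agent to an item held by a low agent. There are two kinds of such items.

- The item is $s_x$, with $x$ not covered by $F$. Its only high neighbour $a'_x$ holds $t_x$ and does not block.
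- The item is $r_x$, with $x$ covered by $F$. Its possible high neighbours are $a_x$ and $b_x$. Agent $a_x$ holds $t_x$ and does not block. Agent $b_x$ blocks exactly when it holds $d_\pi$, that is, when $x$ is not a winner. ∎

Call $D$ *regular* if optional nodes have in-degree and out-degree 1, and compulsory nodes have in-degree and out-degree 3. For regular $D$, fix a *leader* in each pair and define $p_D$ as follows:

- $p_D=1/3$ on arc edges and on each $\mathrm{On}_x$, and $p_D=2/3$ on each $\mathrm{Off}_x$;
- for $\pi=\{x,y\}$ with leader $x$, $p_D=1/3$ on $b_xc_\pi,\,b_yd_\pi$, and $p_D=2/3$ on $b_xd_\pi,\,b_yc_\pi$;
- $p_D=0$ on probe edges.

By regularity, $p_D$ is bistochastic.

**Lemma 7.** If the arcs of a regular scheme can be partitioned into three feasible packings, then $p_D$ is the average of three stable perfect matchings.

*Proof.* For each of the three packings, let a leader win exactly when that packing covers it. By feasibility, every covered paired node is then a winner. Lemma 6 gives three stable perfect matchings. Each arc and each optional node occurs in exactly one packing, so the average of the three matchings is $p_D$. ∎

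We use two ways to make $I(D)$ complete. Edges and neighbours of $I(D)$ are called *old*, and the others *new*.

- **Common priority.** Every item ranks all high agents above all low agents. If preferences are strict, each agent appends its new neighbours to the end of its list, in a strict order. If they are dichotomous, the agent's top class consists of its old neighbours of types $t,c,r$, and all other items form the second class.
- **Common preference.** Every agent uses the admissible order on all items. Each item puts its high old neighbours in its top class and all other agents in its second class.

**Lemma 8.** A perfect matching of $I(D)$ is stable in $I(D)$ if and only if it is stable in the completed market, for either completion.

*Proof.* The orders on old neighbours are unchanged. Every new edge has an endpoint that weakly prefers all its old neighbours to the new one. So no new edge blocks a perfect matching made of old edges. ∎

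## 3. Proof of Theorem 1

Membership in NP follows from Carathéodory's theorem, as in [1]. A certificate is a list of at most $|E|+1$ stable matchings, and their weights can be found by linear programming.

We reduce from 3-colourability of a graph $G$, using the standard product $H=G\,\square\,K_3$. Its vertex set is $V(G)\times\mathbb Z_3$. Each set $\{v\}\times\mathbb Z_3$ is a triangle, and $(u,k)$ is adjacent to $(v,k)$ whenever $uv\in E(G)$.

Define a regular scheme $D$ with only optional nodes. It has a node $(h,e)$ for every vertex $h$ of $H$ and every edge $e$ at $h$. For each $h$, join the nodes $(h,e)$ into one directed cycle. For each edge $e=hh'$, pair $(h,e)$ with $(h',e)$.

Packings correspond to subsets of $V(H)$, and feasible packings correspond to independent sets. The market has
$$n=8|E(H)|=24\bigl(|V(G)|+|E(G)|\bigr).\tag{1}$$

**Claim.** $p_D$ is ex-post stable if and only if $G$ is 3-colourable.

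Let $\varphi:V(G)\to\mathbb Z_3$ be a proper colouring. The sets $\{(v,\varphi(v)+j):v\in V(G)\}$, for $j\in\mathbb Z_3$, are independent and partition $V(H)$. By Lemma 7, $p_D$ is ex-post stable.

Conversely, suppose that $p_D$ is a lottery over stable matchings. These matchings are perfect. By Lemma 6 they define a random independent set that contains each vertex of $H$ with probability $1/3$. So some independent set has at least $|V(G)|$ vertices. It contains exactly one vertex of each triangle $\{v\}\times\mathbb Z_3$, and thus defines a proper 3-colouring of $G$. This proves the claim.

In this market, $b_x$ has neighbours $c_\pi,r_x,d_\pi$. The item $r_x$ has two high neighbours and one low neighbour. Every other vertex has degree 2. Each vertex meets exactly one edge of value $1/3$ and one of value $2/3$. This proves (a). Since $p_D$ is bistochastic, Lemma 8 gives (b) and (c), with $p_D$ extended by zeros.

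For (d), use a strict admissible order and delete all items $d_\pi$. Every agent now has degree 2. Let $p^-$ be the restriction of $p_D$.

Deleting the $d$-edges maps the perfect matchings of $I(D)$ bijectively onto the matchings in $\operatorname{supp}p^-$ that cover all vertices other than the $b$-agents. Only such matchings can occur in a decomposition of $p^-$.

This bijection preserves stability in both directions. Indeed, $d_\pi$ lies in no edge blocking a perfect matching. It is also the unique last choice of both its neighbours, so holding it has the same effect as being unmatched.

Finally, the values on $d$-edges are determined by the row sums of the $b$-agents. Hence $p^-$ is ex-post stable if and only if $p_D$ is. ∎

## 4. Proof of Theorem 3

We first build a market that has no stable perfect matching when $G$ is not 3-colourable. We then attach a long chain that propagates any defect. Padding has long been used for inapproximability in stable matching; see [14].

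### The base market

For each $v\in V(G)$, create a compulsory node $h_v$. Let $e_1,\dots,e_g$ be the edges at $v$. For each $k\in\mathbb Z_3$, add the directed cycle
$$C_{v,k}:\quad h_v\to(v,k)\to(v,k,e_1)\to\dots\to(v,k,e_g)\to h_v,$$
whose other nodes are optional. For every edge $e=uv$ and every $k$, pair $(u,k,e)$ with $(v,k,e)$.

This scheme $D$ is regular, and all lists in $I(D)$ have length at most 3. A packing consists of one cycle $C_{v,k}$ for each $v$. It is feasible exactly when the chosen colours form a proper colouring. The three cyclic shifts of a proper colouring partition the arcs. Lemmas 6 and 7 therefore give:

- If $G$ is 3-colourable, then $p_D$ is the average of three stable perfect matchings $M_1,M_2,M_3$.
- Otherwise $D$ has no feasible packing, and $I(D)$ has no stable perfect matching.

Let $n_0$ be the number of agents of $I(D)$, and put $L=(2n_0)^{\lceil1/\varepsilon\rceil}$. Add agents $z_1,\dots,z_L$ and items $q_1,\dots,q_L$, so that $n=n_0+L$ and $2n_0\le n^\varepsilon$.

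Let $Z=\{z_jq_j:1\le j\le L\}$. Let $p$ equal $p_D$ on the base market, 1 on $Z$, and 0 elsewhere. We will define the remaining orders so that:

- if $G$ is 3-colourable, each $M_k\cup Z$ is stable;
- otherwise every stable matching contains at most $n_0$ edges of $Z$.

This proves the theorem, because a matching has at most $n_0$ edges in the base market. Below, vertices with out-of-range indices are omitted.

### Lists of length at most 3

Let $o_1,\dots,o_m$ be the items of degree 2 in $I(D)$, so $m\le n_0$.

- Agent $z_j$ has neighbours $o_j,q_{j-1},q_j$, and ranks $q_j$ strictly last. The other two may be tied or strictly ordered.
- Item $o_j$ treats $z_j$ as a low agent.
- Item $q_j$ has the list $z_j\succ z_{j+1}$.

All lists have length at most 3, and priorities are dichotomous. Preferences can be taken all strict or all dichotomous.

In $M_k\cup Z$, each $q_j$ has its first choice, and no $o_j$ strictly prefers $z_j$ to its partner. So these matchings are stable.

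Now suppose that $G$ is not 3-colourable, and let $M$ be stable. Assume for contradiction that $z_jq_j\in M$ for all $j\le m$. Then $M$ uses no edge $z_jo_j$, so it restricts to a stable matching of $I(D)$. We show that this restriction covers every base item.

Each $o_j$ is matched, since otherwise $z_jo_j$ blocks. Every other base item is an item $r_y$, where $y$ is some $h_v$ or some $(v,k,e)$. Such a node $y$ has an optional in-neighbour $x$, and the whole list of $\ell_x$ is $r_y\succ s_x$. So $r_y$ is matched, since otherwise $\ell_xr_y$ blocks. The restriction is thus a stable perfect matching of $I(D)$, a contradiction.

Hence $z_jq_j\notin M$ for some $j\le m$. Moreover, for any $j<L$, if $z_jq_j\notin M$ then $z_{j+1}q_{j+1}\notin M$. Otherwise $q_j$ would be unmatched and $z_{j+1}q_j$ would block. By induction, $M$ contains fewer than $m$ edges of $Z$.

### Complete markets

Call the $\ell$-, $a$- and $a'$-agents *ordinary*. Define a complete dichotomous market by the following top classes. Everything not listed is in the second class.

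| Vertex | Top class |
|---|---|
| ordinary agent | its old neighbours and $q_1$ |
| $b_x$, where $x\in\pi$ | $c_\pi$ and $r_x$ |
| $z_j$ | $q_j$ and $q_{j+1}$ |
| base item | its high old neighbours |
| $q_1$ | all ordinary agents |
| $q_{j+1}$, for $j\ge1$ | $z_j$ |

For the version with strict preferences, break the agents' ties as follows. Each base agent ranks its old neighbours first, in a strict admissible order. Each $z_j$ ranks $q_j$ first. Remaining ties are broken arbitrarily.

A matching that is stable in the strict version is stable in the dichotomous version. It therefore suffices to check the Yes case in the strict version and the No case in the dichotomous version.

In $M_k\cup Z$, each $z_j$ has its first choice, and a base agent can prefer only old neighbours to its partner. So stability follows from that of $M_k$.

Now suppose that $G$ is not 3-colourable, and let $M$ be stable. Assume that $z_1q_1\in M$. Then every ordinary agent holds an old neighbour, since otherwise it blocks with $q_1$. There are as many ordinary agents as items of types $r,t,s$, so these two sets are perfectly matched by old edges. As in the proof of Lemma 6, this defines a packing.

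The packing is infeasible, so it covers both nodes of some pair $\pi=\{x,y\}$. Both $r_x$ and $r_y$ are then held by low agents. One of $b_x,b_y$, say $b_x$, does not hold $c_\pi$. Then $b_xr_x$ blocks, a contradiction.

Hence $z_1q_1\notin M$. If $z_{j+1}q_{j+1}\in M$, then $z_jq_j\in M$, since otherwise $z_jq_{j+1}$ blocks. By induction $M\cap Z=\varnothing$. ∎

## 5. The lower bound in Theorem 4

Rothvoss [19] proved that, for even $m$, the perfect matching polytope of the complete graph $K_m$ has extension complexity $2^{\Omega(m)}$. Taking faces and linear images does not increase extension complexity. We realize this polytope as a linear image of a face of $P(I)$, with $n=8m$. The underlying view of general matchings as bipartite matchings across a varying bipartition also appears in [4].

Let $V$ be the vertex set of $K_m$. The scheme has optional nodes $v^0,v^1$ for each $v\in V$, and these two nodes form a pair. Its arcs are $u^0\to v^1$ and $u^1\to v^0$ for all $u\ne v$. The market $I(D)$ has $8m$ agents. Let $I$ be either completion from Section 2.

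All stable matchings of a complete market are perfect. By Lemma 8, setting the new edges to zero therefore defines a face of $P(I)$ whose vertices are the stable perfect matchings of $I(D)$.

A feasible packing covers at most $m$ nodes and so has at most $m$ arcs. Requiring the arc edges to have total value $m$ thus defines a further face $Q$. Its vertices correspond to the packings that cover exactly one of $v^0,v^1$ for each $v$.

Map $\xi\in Q$ linearly to the vector $\eta$ given by
$$\eta_{\{u,v\}}=\xi(\ell_{u^0}r_{v^1})+\xi(\ell_{v^0}r_{u^1}).$$

Take a vertex of $Q$, and consider the arcs of its packing that go from a 0-copy to a 1-copy. If $v^0$ is covered, it is the tail of exactly one such arc. If $v^1$ is covered, it is the head of exactly one. Exactly one of these cases holds for each $v$, so $\eta$ is a perfect matching of $K_m$.

Conversely, take a perfect matching of $K_m$. Orient each of its edges as $(u,v)$, and use the cycle $u^0\to v^1\to u^0$. These cycles give a vertex of $Q$ that maps to the chosen matching.

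The image of $Q$ is therefore the perfect matching polytope of $K_m$, and $\operatorname{xc}(P(I))\ge2^{\Omega(n)}$. If $n$ is not divisible by 16, add at most 15 compulsory nodes, each carrying only a loop. These add fixed edges and do not affect the argument. ∎

**Remarks.** Semidefinite lifts also pass to faces and linear images. The recent exponential lower bound for semidefinite lifts of the perfect matching polytope [16] therefore transfers to $P(I)$.

For short lists, the scheme of Section 3 can be built from any graph $H$ without isolated vertices. It realizes the independent set polytope of $H$ as a linear image of a face of $P(I(D))$, with $n=8|E(H)|$. The bounded-degree graphs of Göös, Jain and Watson [5] then give extension complexity $2^{\Omega(n/\log n)}$ under the restrictions of Theorem 1(a).

## 6. Upper bounds and the proof of Theorem 5

We cover the stable matchings by few faces of the bipartite matching polytope. The idea of recording each item's best envious agent is taken from Miyazaki and Tamaki [15], whose argument already yields a single-exponential cover. They enumerate these records through hospitals/residents instances, over all capacity vectors. The new step is that one edge per agent determines the whole record, which gives the smaller base.

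Break all ties arbitrarily, obtaining strict orders $>_v$. Call a matching $J$ *internally stable* if, under these strict orders, it is not blocked by any edge whose two ends are covered by $J$. Define
$$A_J=\{io\in E:\ i\text{ is covered by }J\text{ and }o\ge_iJ(i)\},$$
$$B_J=\{io\in E:\ j\ge_o i\text{ for some }jo\in A_J\}.$$
Let $\mathcal M_J$ be the set of matchings $M$ that satisfy, in the original weak orders,
$$M(o)\succsim_o i\ \text{ for all }io\in B_J,\qquad M(i)\succsim_i o\ \text{ for all }io\in E\setminus B_J.\tag{2}$$

The conditions (2) only forbid certain edges and require certain vertices to be covered. So $\operatorname{conv}\mathcal M_J$ is a face, possibly empty, of the bipartite matching polytope.

**Lemma 9.** The set of stable matchings is the union of the sets $\mathcal M_J$ over all internally stable $J$.

*Proof.* By (2), no edge blocks a matching in $\mathcal M_J$.

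Conversely, let $M$ be stable, and put $A=\{io\in E:o\succ_iM(i)\}$. For each item $o$ incident with $A$, *mark* its $>_o$-best edge in $A$. For each agent $i$ incident with a marked edge, put its $>_i$-worst marked edge into $J$. Each item has at most one marked edge, so $J$ is a matching.

Every marked edge lies in $A_J$, by the choice of $J$. Also $A_J\subseteq A$, because $o\ge_iJ(i)$ implies $o\succsim_iJ(i)\succ_iM(i)$.

Suppose that $io\in E$ has both ends covered by $J$ and that $o>_iJ(i)$. Then $io\in A\setminus J$. The edge of $J$ at $o$ is the $>_o$-best edge of $A$ at $o$, so $J(o)>_oi$. Hence $J$ is internally stable.

It remains to check (2). If $io\in B_J$, there is an edge $jo\in A_J\subseteq A$ with $j\succsim_oi$. Since $jo$ does not block $M$, we have $M(o)\succsim_oj\succsim_oi$.

If $io\in A$, the marked edge at $o$ shows that $io\in B_J$. So $io\notin B_J$ implies $io\notin A$, that is, $M(i)\succsim_io$. ∎

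**Counting and enumeration.** An internally stable matching of size $k$ is a stable perfect matching of the strict market induced on its $2k$ vertices. It remains stable when missing partners are appended to the ends of the lists. The number of internally stable matchings is therefore at most
$$\sum_{k=0}^n\binom nk^2f(k)\ \le\ O(1)\cdot\Bigl(\sum_{k=0}^n\binom nk\gamma^{k/2}\Bigr)^2=O\bigl((1+\sqrt\gamma)^{2n}\bigr).\tag{3}$$
The stable matchings of a complete strict market can be listed in polynomial time per matching [7]. Apply this to every completed induced market with equal sides, and discard the matchings that use appended edges. This lists all internally stable matchings within the bound (3), up to a polynomial factor.

**Upper bound in Theorem 4.** Each $\operatorname{conv}\mathcal M_J$ is described by $O(n^2)$ inequalities. By Balas's theorem [3], the convex hull of $k$ polytopes, each described by at most $m$ inequalities, has extension complexity at most $k(m+1)$. Lemma 9 and (3) give
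$$\operatorname{xc}(P(I))=O\bigl(n^2(1+\sqrt\gamma)^{2n}\bigr).\qquad∎$$

**Proof of Theorem 5.** For each internally stable $J$, maximize the given weights over $\mathcal M_J$. This is a weighted bipartite matching problem. By Lemma 9, the best matching found is a maximum-weight stable matching.

This is a linear optimization oracle for the 0/1 polytope $P(I)$. Given such an oracle, one can test membership, and write a member as a convex combination of vertices, in oracle-polynomial time [6, Chapter 6]. This gives the stated running time.

Under ETH, 3-colourability has no algorithm running in time $2^{o(|V(G)|+|E(G)|)}$. This follows from the sparsification lemma [8] and the standard linear-size reduction from 3-SAT. The lower bound now follows from (1). ∎

## 7. Proof of Proposition 2

**Case 1.** The edges of value $1/2$ form disjoint paths and even cycles. A matching in a decomposition of $p$ contains all edges of value 1. On each path or cycle it contains exactly one of the two alternating edge sets; for a one-edge path, one of these sets is empty.

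Encode these choices by a bit vector $\sigma$, and call the matching $M_\sigma$. Write $\bar\sigma$ for the complementary vector. Then $p=(M_\sigma+M_{\bar\sigma})/2$ for every $\sigma$, and each bit is uniformly distributed in any decomposition of $p$.

The partner of a vertex depends on at most one bit. So for an edge $io$, each of the conditions "$o\succ_iM_\sigma(i)$" and "$i\succ_oM_\sigma(o)$" is a constant or a literal. Stability of $M_\sigma$ is therefore a 2-CNF condition on $\sigma$.

Suppose that $M_\sigma$ has positive weight in a decomposition into stable matchings, and that $io$ blocks $M_{\bar\sigma}$. Both conditions for $io$ hold at $\bar\sigma$, so each has probability at least $1/2$ in the decomposition. They never hold together in the decomposition. Hence both are literals, and exactly one holds at each matching of positive weight. But two literals that are true at $\bar\sigma$ are both false at $\sigma$, a contradiction.

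Thus $p$ is ex-post stable if and only if $M_\sigma$ and $M_{\bar\sigma}$ are both stable for some $\sigma$. This is an instance of 2-SAT.

**Case 2.** Suppose that the agents have lists of length at most 2. The edges with $0<p_e<1$ span equally many agents and items. Each of these agents meets exactly two such edges, and each of these items meets at least two. So these edges form disjoint cycles, and a perfect matching in $\operatorname{supp}p$ is given by one bit per cycle.

An agent on a cycle has no edges outside that cycle. Every other agent has a fixed partner. Hence whether a given edge blocks depends on at most one bit.

Both values of each bit occur in every decomposition. So $p$ is ex-post stable if and only if no edge blocks for either value of its bit, which can be checked directly.

**Case 3.** Every component of the market is a star, a path or a cycle. The matchings of a star can be listed. On a path or cycle, being a stable matching is a conjunction of conditions on at most three consecutive edges. Dynamic programming therefore finds a maximum-weight stable matching. Membership in $P(I)$ can then be tested in polynomial time by [6].

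**Case 4.** A perfect matching is stable exactly when it has no two edges $io'$ and $jo$ with $i\succ j$ and $o\succ o'$. Equivalently, its edges can be listed so that both the agents and the items appear in weakly decreasing order.

All stable matchings therefore use the same set of pairs (agent class, item class). Every perfect matching that uses only these class pairs is stable. By Birkhoff's theorem, $p$ is ex-post stable if and only if it is bistochastic and supported on these class pairs. ∎
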